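\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{algorithm}{Algorithm}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{A Short Proof of the Construction of Optimal Complete Complementary Codes with Variable Lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Han, Suehiro, and Hashimoto bounded the sizes of complete complementary codes (CCCs) and of $N$-shift cross-orthogonal sequence families ($N$-CO-SFs), and gave four constructions which attain the bounds and allow different lengths within one family. In this paper, we give a simpler proof of their result in its full generality. After interleaving, the two bounds become one bound and three of the constructions become one construction. The bound holds because an $N$-dimensional space contains at most $N$ nonzero orthogonal vectors. The construction works because two cosets of a subgroup are either equal or disjoint. The fourth construction is a Kronecker product. No periodic correlations, circulant matrices, or polynomial matrices are needed. We also recover the description of the constructible lengths and alphabets.
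\end{abstract}

\section{Introduction}
The users of a code-division multiple access (CDMA) system interfere with one another when shifts of their spreading sequences are correlated. One remedy is to give each user several sequences, send them over separate subchannels, and add the correlations at the receiver. A complete complementary code (CCC) makes all the unwanted sums vanish \cite{SH,CYS}. The size of the code determines the number of users, and its lengths determine their data rates. It is therefore desirable to have codes of the largest possible size with a wide choice of lengths.

The subject goes back to the complementary pairs of Golay \cite{Golay} and the complementary sets of Tseng and Liu \cite{TL}. Taki {\it et al.} \cite{Taki} related complementary pairs to sequences which are orthogonal to their even shifts. Suehiro and Hatori \cite{SH} built CCCs from sequences with the corresponding property for shifts by multiples of $N$, and Raja Durai {\it et al.} \cite{RSH} allowed the sets of a code to differ in length. Han, Suehiro, and Hashimoto \cite{HSH} organized these methods around $N$-shift cross-orthogonal sequence families ($N$-CO-SFs). Their result consists of two size bounds, four constructions which attain them, and a description of the resulting lengths. They prove each bound by a rank argument for a large matrix of cyclic shifts, and each construction by a separate evaluation of correlations.

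A second line of work uses paraunitary matrices, that is, polynomial matrices which are unitary up to scale on the unit circle \cite{Vaid}. Candan \cite{Candan} derived length extensions of complementary sets from the polyphase representation of filter banks. Das {\it et al.} \cite{Das18} and Wang {\it et al.} \cite{Wang} obtained CCCs from products of paraunitary matrices, and Das {\it et al.} \cite{Das19} obtained codes with several lengths from their direct sums. To treat the algorithms of \cite{HSH} in that way, one passes to polyphase components and factors each output into delay matrices and paraunitary matrices in suitable powers of the variable.

In this paper, we prove the whole result of \cite{HSH} from the definitions, without such a factorization. Theorems 1--7 below are Theorems 1--7 of \cite{HSH} in lighter notation. The simplification has three parts.
\begin{enumerate}
\item Interleaving turns a CCC into an $N$-CO-SF. This makes Theorem 4 the same statement as Theorem 1, and makes Theorem 5, like Theorem 2, a special case of Theorem 3.
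\item For Theorem 1, we cut each sequence into blocks of length $N$ and add the blocks. The sums are nonzero orthogonal vectors.
\item For Theorem 3, we use the shifts of the input sequences as orthogonal coordinates, labeled by the elements of a group. Each shift of an output sequence then occupies a single coset of a cyclic subgroup.
\end{enumerate}
Interleaving is classical: it is the polyphase decomposition \cite{Vaid,Candan} and, for $N=2$, the correspondence of \cite{Taki}. Adding blocks amounts to evaluating a polyphase matrix at $z=1$. Our contribution is the reduction to a single construction and the coset argument for it, which replaces the calculations of \cite[Appendices II, III, and V]{HSH}. We have not found these in the literature. The short arguments for Theorems 6 and 7 are those of \cite{HSH}, condensed and included for completeness.

Section II contains the definitions. Sections III and IV treat $N$-CO-SFs and CCCs, respectively. Section V discusses the parameters of the codes, and Section VI concludes. The bound is proved in Appendix I and the construction in Appendix II.

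\subsection{Notations}
We write $[a]_b\in\{0,\ldots,b-1\}$ for the residue of $a$ modulo $b$, $\Z_k$ for the integers modulo $k$, and $\delta$ for Kronecker's delta. A sequence ${\bf s}$ of length $L$ has complex entries $s(0),\ldots,s(L-1)$ and is taken to be zero at all other integers. Its delay by $t$ is given by $(T^t{\bf s})(l)=s(l-t)$. The inner product is $\langle{\bf s},{\bf s}'\rangle=\sum_l s(l)s'(l)^\ast$, and $E_{\bf s}=\langle{\bf s},{\bf s}\rangle$ is the energy. All sets and families of sequences are indexed.

An $N\times N$ matrix ${\bf U}_N=[u^m_n]$ is {\it unitary-like} if ${\bf U}_N{\bf U}_N^H={\bf U}_N^H{\bf U}_N=\alpha{\bf I}_N$ for some $\alpha>0$. Its rows ${\bf u}^m$ and its columns ${\bf u}_n$ are regarded as sequences of length $N$. An example for every $N$ is the Fourier matrix ${\bf F}_N=[e^{-2\pi jmn/N}]$, where $j=\sqrt{-1}$.

\section{Definitions}
The {\it correlation} of two sequences is
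\[
R_{{\bf s},{\bf s}'}(\tau)=\sum_l s(l)s'(l+\tau)^\ast=\langle T^\tau{\bf s},{\bf s}'\rangle .
\]
An $(N,L)$-{\it sequence set} (SS) consists of $N$ sequences of length $L$. Two SSs $\mathbb{C}=\{{\bf c}_n\}$ and $\mathbb{C}'=\{{\bf c}'_n\}$ of size $N$, whose lengths may differ, have the {\it correlation sum} ${\cal R}_{\mathbb{C},\mathbb{C}'}(\tau)=\sum_{n=0}^{N-1}R_{{\bf c}_n,{\bf c}'_n}(\tau)$. A family $\{\mathbb{C}^m\}_{m=0}^{M-1}$ of SSs of size $N$ is an $(M,N,\mathbb{L})$-{\it CCC} if its set of lengths is $\mathbb{L}$ and
\[
{\cal R}_{\mathbb{C}^m,\mathbb{C}^{m'}}(\tau)=E_m\,\delta(m-m')\,\delta(\tau)\qquad(\tau\in\Z)
\]
for some constants $E_m>0$.

A family $\{{\bf s}^m\}_{m=0}^{M-1}$ of nonzero sequences, with lengths divisible by $N$, is an {\it $N$-CO-SF} of size $M$ if
\begin{equation}
R_{{\bf s}^m,{\bf s}^{m'}}(t)=E_{{\bf s}^m}\,\delta(m-m')\,\delta(t)\qquad(t\in N\Z).
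\label{cosf}
\end{equation}
Equivalently, the {\it $N$-shifts} $T^t{\bf s}^m$, with $t\in N\Z$ and $0\le m<M$, are pairwise orthogonal. The rows of a unitary-like ${\bf U}_N$ form an $N$-CO-SF of size $N$, because they are orthogonal and a nonzero $N$-shift leaves no overlap. So do its columns. In either case, all members have the same length and energy.

The {\it interleaving} of an $(N,L)$-SS $\mathbb{C}=\{{\bf c}_n\}$ is the sequence $\hat{\bf c}$ of length $NL$ with $\hat c(lN+n)=c_n(l)$ for $0\le n<N$. Every sequence of length $NL$ is the interleaving of exactly one $(N,L)$-SS. The sums ${\cal R}_{\mathbb{C},\mathbb{C}'}(\tau)$ and $R_{\hat{\bf c},\hat{\bf c}'}(N\tau)$ have the same terms, and hence
\begin{equation}
\{\mathbb{C}^m\}\text{ is a CCC}\quad\Longleftrightarrow\quad\{\hat{\bf c}^m\}\text{ is an $N$-CO-SF}.
\label{inter}
\end{equation}

\begin{example}
Write $\pm$ for $\pm1$. The sets $\{(++),(+-)\}$ and $\{(+-),(++)\}$ form a $(2,2,\{2\})$-CCC. Their interleavings $(+++-)$ and $(++-+)$ form a $2$-CO-SF.
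\end{example}

\section{$N$-Shift Cross-Orthogonal Sequence Families}

\subsection{Upper bound and generation}
The first theorem is proved in Appendix I.

\begin{theorem}
The size $M$ of an $N$-CO-SF is at most $N$, and equality is possible for every $N$.
\end{theorem}

An $N$-CO-SF of size $N$ is accordingly called {\it optimal}. Such families are built with the following operation of \cite{HSH}. For a $(k,L)$-SS $\mathbb{A}=\{{\bf a}_r\}_{r=0}^{k-1}$ and a sequence ${\bf v}$ whose length $K$ is divisible by $k$, the {\it connection}
\begin{equation}
{\bf v}\odot\mathbb{A}=\sum_i v(i)\,T^{iL}{\bf a}_{[i]_k}
\label{conn}
\end{equation}
is the concatenation of $v(0){\bf a}_{[0]_k},\ldots,v(K-1){\bf a}_{[K-1]_k}$. Its length is $KL$.

\begin{example}
Split the rows of ${\bf F}_3$ into $\{{\bf f}^0,{\bf f}^1\}$ and $\{{\bf f}^2\}$. Connect the first part with $(++)$ and $(+-)$, and the second with $(+)$. The results $({\bf f}^0,{\bf f}^1)$, $({\bf f}^0,-{\bf f}^1)$, and ${\bf f}^2$ form an optimal $3$-CO-SF with lengths $6$, $6$, and $3$.
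\end{example}

\begin{algorithm}
Let a unitary-like matrix ${\bf U}_N$ be given.
\begin{enumerate}
\item {\it Partition}: Divide its rows arbitrarily into nonempty cells.
\item {\it Specification}: For each cell $\mathbb{A}$, choose a unitary-like matrix of order $k=|\mathbb{A}|$.
\item {\it Connection}: Output ${\bf v}\odot\mathbb{A}$ for every cell $\mathbb{A}$ and every row ${\bf v}$ of its matrix.
\end{enumerate}
\end{algorithm}

\begin{theorem}
The output of Algorithm 1 is an optimal $N$-CO-SF. A cell of size $k$ contributes $k$ sequences of length $kN$.
\end{theorem}

This is a special case of Theorem 3 below, as shown in Appendix II.

\subsection{Elongation}
The next example displays the idea of the proof.

\begin{example}
Let $\mathbb{A}=\{{\bf a}_0,{\bf a}_1\}$ be the $2$-CO-SF of Example 1, and let ${\bf v}$ have length $4$. The coordinates of ${\bf v}\odot\mathbb{A}$ with respect to the orthogonal sequences $T^t{\bf a}_r$ are as follows, where dots denote zeros:
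\[
\begin{array}{c|cccccccc}
t&0&2&4&6&8&10&12&14\\ \hline
r=0&v(0)&\cdot&\cdot&\cdot&v(2)&\cdot&\cdot&\cdot\\
r=1&\cdot&\cdot&v(1)&\cdot&\cdot&\cdot&v(3)&\cdot
\end{array}
\]
A delay by $2$, $4$, or $6$ moves every entry onto a dot, and so gives a sequence orthogonal to every ${\bf w}\odot\mathbb{A}$. A delay by $8$ brings the pattern back onto itself and merely delays ${\bf v}$ by $2$. Thus only the $2$-shifts of ${\bf v}$ matter.
\end{example}

\begin{algorithm}
Let an optimal $N$-CO-SF be given.
\begin{enumerate}
\item {\it Partition}: Divide its members into nonempty cells, each consisting of sequences of one length.
\item {\it Specification}: For each cell $\mathbb{A}$, choose an optimal $k$-CO-SF ${\cal V}$, where $k=|\mathbb{A}|$.
\item {\it Connection}: Output ${\bf v}\odot\mathbb{A}$ for every cell $\mathbb{A}$ and every member ${\bf v}$ of its family ${\cal V}$.
\end{enumerate}
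\end{algorithm}

The partitions allowed here are exactly the two-level partitions of \cite{HSH}, which sort by length and then subdivide freely. The members of ${\cal V}$ may differ in length and in energy. The following theorem is proved in Appendix II.

\begin{theorem}
Suppose that, within each cell, the sequences have equal energy. Then the output of Algorithm 2 is an optimal $N$-CO-SF. The length of ${\bf v}\odot\mathbb{A}$ is the product of the lengths of ${\bf v}$ and $\mathbb{A}$.
\end{theorem}

\section{Complete Complementary Codes}

\subsection{Upper bound and generation}
By (\ref{inter}), the following is a restatement of the bound in Theorem 1.

\begin{theorem}
If an $(M,N,\mathbb{L})$-CCC exists, then $M\le N$.
\end{theorem}

A CCC with $M=N$ is called {\it optimal}. The next construction produces one from any optimal $N$-CO-SF. In Appendix II, we show that it is Algorithm 2 applied to the columns of a matrix.

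\begin{theorem}
Let ${\cal S}=\{{\bf s}^m\}_{m=0}^{N-1}$ be an optimal $N$-CO-SF with set of lengths $\mathbb{L}$, and let ${\bf U}_N$ be unitary-like. Define ${\bf c}^m_n$, of the same length as ${\bf s}^m$, by
\begin{equation}
c^m_n(l)=u^n_{[l]_N}\,s^m(l)\qquad(0\le m,n<N).
\label{gen}
\end{equation}
Then the sets $\mathbb{C}^m=\{{\bf c}^m_n\}_{n=0}^{N-1}$ form an $(N,N,\mathbb{L})$-CCC.
\end{theorem}

Taking ${\bf s}^m={\bf u}^m$ shows that the entrywise products of the rows of ${\bf U}_N$ form an $(N,N,\{N\})$-CCC, which is \cite[Corollary 1]{HSH}.

\subsection{Enlargement}
The last construction increases the size and keeps the lengths.

\begin{theorem}
Let the sets $\mathbb{C}^n=\{{\bf c}^n_p\}_{p=0}^{N-1}$, $0\le n<N$, form an $(N,N,\mathbb{L})$-CCC. For each $n$, let ${\bf u}^{(n),m}$, $0\le m<M$, be the rows of a unitary-like matrix of order $M$. Let $\mathbb{E}^{n,m}$ be the SS whose member with index $pM+r$ is $u^{(n),m}_r{\bf c}^n_p$, for $0\le p<N$ and $0\le r<M$. Then the sets $\mathbb{E}^{n,m}$ form an $(MN,MN,\mathbb{L})$-CCC.
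\end{theorem}

\begin{IEEEproof}
The sums over $r$ and $p$ separate, giving
\[
{\cal R}_{\mathbb{E}^{n,m},\mathbb{E}^{n',m'}}(\tau)=\langle{\bf u}^{(n),m},{\bf u}^{(n'),m'}\rangle\,{\cal R}_{\mathbb{C}^n,\mathbb{C}^{n'}}(\tau).
\]
The second factor vanishes unless $n=n'$ and $\tau=0$, and then the first vanishes unless $m=m'$. In the remaining case both are positive.
\end{IEEEproof}

\section{Family Size, Alphabet Size, and Sequence Length}

\subsection{Family size}
Theorems 2, 3, and 5 give size $N$, and Theorem 6 multiplies the size by any positive integer. By Theorems 1 and 4, all these families have the largest possible size.

\subsection{Alphabet size}
In each construction, an output entry is a product of input entries. Hence $q$th roots of unity as inputs give $q$th roots of unity as outputs. In particular, Fourier matrices give polyphase codes and real Hadamard matrices give binary codes.

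\subsection{Sequence length}
Call an $N$-CO-SF {\it constructible} if it is produced by Algorithm 1, or by Algorithm 2 under the hypothesis of Theorem 3 from constructible families. This applies to the families ${\cal V}$ too, as is also assumed in the proof of \cite[Theorem 7]{HSH}. The rows of a unitary-like matrix form a constructible family, since Algorithm 1 returns them when every cell is a singleton connected with $(1)$.

\begin{theorem}
An integer is the length of a member of some constructible $N$-CO-SF if and only if it equals $N\lambda$, where $\lambda$ is a product of positive integers not exceeding $N$. The family can be chosen to have roots of unity as entries.
\end{theorem}

\begin{IEEEproof}
Algorithm 1 gives lengths $Nk$ with $k\le N$. Algorithm 2 multiplies a length by that of a member of a constructible $k$-CO-SF with $k\le N$. Necessity follows by induction on the number of applications of the algorithms, for all $N$ simultaneously.

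Conversely, write $\lambda=k_1\cdots k_J$ with $J\ge1$ and $N=k_0\ge k_1\ge\cdots\ge k_J\ge1$. Start from the rows of ${\bf F}_N$. At step $i=1,\ldots,J$, connect the first $k_i$ members with the rows of ${\bf F}_{k_i}$ and list the results first. Keep every other member as a singleton cell connected with $(1)$. Since $k_i\le k_{i-1}$, the members being connected share the length $Nk_1\cdots k_{i-1}$. Their entries are roots of unity, so they also have equal energy. After step $J$, the first member has length $N\lambda$.
\end{IEEEproof}

Applying Theorems 5 and 6 with Fourier matrices now gives the existence statement with which \cite{HSH} concludes.

\begin{corollary}
Let $M$ and $N$ be positive integers, and let $\lambda$ be a product of positive integers not exceeding $N$. There is an $(MN,MN,\mathbb{L})$-CCC with $N\lambda\in\mathbb{L}$ whose entries are roots of unity.
\end{corollary}

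If we undo the interleaving instead of applying Theorem 5, then (\ref{inter}) gives the same conclusion with $\lambda\in\mathbb{L}$. For instance, Example 2 yields a $(3,3,\{1,2\})$-CCC. The correspondence (\ref{inter}) also answers two questions raised in \cite[Section V-C]{HSH}.

\begin{example}
The known quaternary Golay pair of length $3$ (see \cite{CHK}) and its mate are
\[
\mathbb{C}^0=\{(1,1,-1),\,(1,j,1)\},\qquad \mathbb{C}^1=\{(1,-j,1),\,(1,-1,-1)\}.
\]
For $-2\le\tau\le2$, the two autocorrelations in each set are $(-1,0,3,0,-1)$ and $(1,0,3,0,1)$, and the two terms of ${\cal R}_{\mathbb{C}^0,\mathbb{C}^1}$ are $\pm(-1,1-j,j,1+j,1)$. So the sets form a CCC. By (\ref{inter}), the sequences $(1,1,1,j,-1,1)$ and $(1,1,-j,-1,1,-1)$ form an optimal $2$-CO-SF of length $6$, although no such family is constructible. Moreover, the first sequences of $\mathbb{C}^0$ and $\mathbb{C}^1$ violate (\ref{cosf}) at $t=2$. Hence the columns of a CCC need not be $N$-CO-SFs, whereas its interleaved rows always form one.
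\end{example}

\section{Conclusion}
We have reproved the bounds, the four constructions, and the length theorem of \cite{HSH} with no additional hypotheses. Apart from a Kronecker product and an induction on lengths, the result rests on one bound and one construction. The former is a dimension count, and the latter follows from the disjointness of cosets.

\appendices
\section{Proof of Theorems 1 and 4}
Let $\{{\bf s}^m\}_{m=0}^{M-1}$ be an $N$-CO-SF. Cut ${\bf s}^m$ into blocks of length $N$, and let ${\bf x}^m$ be the sum of the blocks. By (\ref{cosf}),
\[
\langle{\bf x}^m,{\bf x}^{m'}\rangle=\sum_{l\equiv l'\ (\mathrm{mod}\ N)}s^m(l)s^{m'}(l')^\ast=\sum_{t\in N\Z}R_{{\bf s}^m,{\bf s}^{m'}}(t)=E_{{\bf s}^m}\,\delta(m-m').
\]
Thus the ${\bf x}^m$ are $M$ nonzero orthogonal vectors with $N$ entries, and $M\le N$. The rows of ${\bf F}_N$ attain equality. Theorem 4 follows by (\ref{inter}). \hfill$\blacksquare$

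\section{Proof of Theorems 2, 3, and 5}
{\it Theorem 3:} Fix a cell $\mathbb{A}=\{{\bf a}_r\}_{r\in\Z_k}$ whose members have length $L$ and energy $E$. Label their $N$-shifts by the elements of the group $\Z_k\times N\Z$, putting ${\bf b}_{(r,t)}=T^t{\bf a}_r$. These sequences have energy $E$, and they are orthogonal to one another and to the $N$-shifts from all other cells. The element $g=(1,L)$ lies in the group because $N$ divides $L$, and it has infinite order. By (\ref{conn}),
\begin{equation}
T^t({\bf v}\odot\mathbb{A})=\sum_i v(i)\,{\bf b}_{(0,t)+ig}\qquad(t\in N\Z).
\label{coset}
\end{equation}
In particular, outputs from different cells have orthogonal $N$-shifts.

Now let ${\bf v},{\bf w}\in{\cal V}$. By (\ref{coset}), the labels used by $T^t({\bf v}\odot\mathbb{A})$ lie in the coset $(0,t)+\Z g$, and those used by ${\bf w}\odot\mathbb{A}$ lie in the subgroup $\Z g$. If these two sets are disjoint, the two sequences are orthogonal. Otherwise $(0,t)=hg$ for an integer $h$, which means that $k$ divides $h$ and $t=hL$.\footnote{In the notation of \cite[Appendix III]{HSH}, this says that $kl_1$ divides $x$. The modulus $\mathrm{lcm}(k,l_1)$ printed there should be $kl_1$.} The two sequences then have coordinates $T^h{\bf v}$ and ${\bf w}$ with respect to $({\bf b}_{ig})_{i\in\Z}$, so their inner product is $E\langle T^h{\bf v},{\bf w}\rangle$. Since ${\cal V}$ is a $k$-CO-SF, this is zero unless ${\bf v}={\bf w}$ and $h=0$, when it is positive. This proves (\ref{cosf}) for the output. Each cell yields as many sequences as it has members, with lengths divisible by $N$, so the output is an optimal $N$-CO-SF. \hfill$\blacksquare$

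{\it Theorem 2:} The rows of a unitary-like matrix of order $k$ form an optimal $k$-CO-SF with a common length and energy. Hence Algorithm 1 is an instance of Algorithm 2, and Theorem 3 applies. \hfill$\blacksquare$

{\it Theorem 5:} Let $\mathbb{U}$ be the set of columns of ${\bf U}_N$. By (\ref{gen}), the $l$th block of length $N$ in the interleaving of $\mathbb{C}^m$ is $s^m(l)\,{\bf u}_{[l]_N}$. In other words,
\[
\hat{\bf c}^m={\bf s}^m\odot\mathbb{U}.
\]
Theorem 3, with the single cell $\mathbb{U}$ and ${\cal V}={\cal S}$, shows that $\{\hat{\bf c}^m\}$ is an $N$-CO-SF. By (\ref{inter}), $\{\mathbb{C}^m\}$ is a CCC. \hfill$\blacksquare$

\begin{thebibliography}{99}
\bibitem{SH} N. Suehiro and M. Hatori, ``$N$-shift cross-orthogonal sequences,'' {\it IEEE Trans. Inf. Theory}, vol. 34, no. 1, pp. 143--146, 1988.

\bibitem{CYS} H.-H. Chen, J.-F. Yeh, and N. Suehiro, ``A multicarrier CDMA architecture based on orthogonal complementary codes for new generations of wideband wireless communications,'' {\it IEEE Commun. Mag.}, vol. 39, no. 10, pp. 126--135, 2001.

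\bibitem{Golay} M. J. E. Golay, ``Complementary series,'' {\it IRE Trans. Inf. Theory}, vol. 7, no. 2, pp. 82--87, 1961.

\bibitem{TL} C.-C. Tseng and C. L. Liu, ``Complementary sets of sequences,'' {\it IEEE Trans. Inf. Theory}, vol. 18, no. 5, pp. 644--652, 1972.

\bibitem{Taki} Y. Taki, H. Miyakawa, M. Hatori, and S. Namba, ``Even-shift orthogonal sequences,'' {\it IEEE Trans. Inf. Theory}, vol. 15, no. 2, pp. 295--300, 1969.

\bibitem{RSH} R. S. Raja Durai, N. Suehiro, and C. Han, ``Complete complementary sequences of different length,'' {\it IEICE Trans. Fundamentals}, vol. E90-A, no. 7, pp. 1428--1431, 2007.

\bibitem{HSH} C. Han, N. Suehiro, and T. Hashimoto, ``A systematic framework for the construction of optimal complete complementary codes,'' arXiv:1003.2681, 2010; {\it IEEE Trans. Inf. Theory}, vol. 57, no. 9, 2011. Numbering refers to the arXiv version.

\bibitem{Vaid} P. P. Vaidyanathan, {\it Multirate Systems and Filter Banks}. Englewood Cliffs, NJ: Prentice-Hall, 1993.

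\bibitem{Candan} \c{C}. Candan, ``Derivation of length extension formulas for complementary sets of sequences using orthogonal filterbanks,'' {\it Electron. Lett.}, vol. 42, no. 24, pp. 1427--1429, 2006.

\bibitem{Das18} S. Das, S. Budi\v{s}in, S. Majhi, Z. Liu, and Y. L. Guan, ``A multiplier-free generator for polyphase complete complementary codes,'' {\it IEEE Trans. Signal Process.}, vol. 66, no. 5, pp. 1184--1196, 2018.

\bibitem{Wang} Z. Wang, D. Ma, G. Gong, and E. Xue, ``New construction of complementary sequence (or array) sets and complete complementary codes,'' arXiv:2001.04898, 2020.

\bibitem{Das19} S. Das, S. Majhi, S. Budi\v{s}in, and Z. Liu, ``A new construction framework for polyphase complete complementary codes with various lengths,'' {\it IEEE Trans. Signal Process.}, vol. 67, no. 10, pp. 2639--2648, 2019.

\bibitem{CHK} R. Craigen, W. Holzmann, and H. Kharaghani, ``Complex Golay sequences: structure and applications,'' {\it Discrete Math.}, vol. 252, pp. 73--89, 2002.
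\end{thebibliography}

\end{document}
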